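\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}
\title[The Klee--Wilansky problem]{A closed Steinhaus property in vector spaces\\ and the Klee--Wilansky problem on hyperplanes}
\author{Claude}
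\date{Autonomous unpublished manuscript}

\begin{abstract}
Klee and Wilansky asked whether every dense hyperplane in a Banach space is non-meager. In 1980 Arias de Reyna gave a negative answer under Martin's Axiom. We prove that the answer is affirmative in the Cohen model, so the problem is undecidable in ZFC. More generally, in this model every linear subspace of codimension less than $\cc$ in a completely metrizable topological vector space is a Baire space. The main step is a ZFC theorem of Steinhaus type on linear combinations of closed sets, whose proof uses Orponen's theorem on radial projections in the plane. It also implies, in ZFC, that the kernel of a linear functional on a Polish vector space is a Baire space if and only if the restriction of the functional to some non-meager set is continuous.
\end{abstract}

\maketitle

\section{Introduction}

The kernel of a non-zero linear functional on a Banach space is either closed or dense. A dense kernel is always barrelled, since barrelledness passes to subspaces of countable codimension \cite{SL}, \cite{Val}. It can also be non-meager: in infinite dimensions, a classical argument with a Hamel basis, going back to Hausdorff \cite{Haus}, produces dense non-meager hyperplanes. In 1966 Klee and Wilansky \cite{KW} asked whether this is the only possibility.

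\begin{problem}[Klee--Wilansky]\label{prob:KW}
Is the kernel of every discontinuous linear functional on a Banach space non-meager?
\end{problem}

Arias de Reyna \cite{AR} proved that under Martin's Axiom every infinite-dimensional separable Banach space contains a dense meager hyperplane; see \cite[Chapter 1]{PCB} for later extensions. As far as we know, it has remained open whether such a hyperplane can be constructed in ZFC, even in a single Banach space. We show that it cannot.

Our approach comes from the paper \cite{BKR} of Banakh, Karchevska and Ravsky, which develops a theorem of Laczkovich \cite{La} on analytic subgroups of the line. They say that a $\sigma$-ideal $\I$ on a topological group has the \emph{closed $\pm n$-Steinhaus property} if the product $(A_1\cup A_1^{-1})\cdots(A_n\cup A_n^{-1})$ is somewhere dense whenever $A_1,\dots,A_n$ are closed sets outside $\I$. For such an ideal they show that a continuous map from a Baire separable metrizable space into a meager subgroup sends some non-empty open set into $\I$. The point of their proof is that Baire's theorem, applied to a power of the domain, replaces an irregular subgroup by finitely many closed sets, to which a theorem of Steinhaus type applies.

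We follow this scheme for linear subspaces. A hyperplane $H\subset X$ is large in the sense that $H+\IR e=X$ for some vector $e$, so the relevant closed sets are those $A$ for which $A+\IR e$ has non-empty interior. Sums of such sets can be nowhere dense, whatever the number of summands. The new ingredient is that this changes once the summands are multiplied by scalars from arbitrarily short intervals.

Section~\ref{s:ample} introduces the parametrizations we work with. In Section~\ref{s:St} we prove the required Steinhaus property (Theorem~\ref{t:St}). In Section~\ref{s:crit} we deduce a ZFC criterion for a subspace of finite codimension to be a Baire space (Theorem~\ref{t:crit}). Section~\ref{s:Cohen} contains the main result, Theorem~\ref{t:main}: in the Cohen model, every linear subspace of codimension $<\cc$ in a completely metrizable topological vector space is a Baire space. In Section~\ref{s:indep} we conclude that Problem~\ref{prob:KW} is undecidable in ZFC and pose two questions.

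\section{Ample maps and $L$-ample subspaces}\label{s:ample}

All vector spaces are real; complex spaces are treated as real ones. An \emph{$F$-space} is a completely metrizable topological vector space, and a \emph{Polish vector space} is a separable $F$-space. Local convexity is not assumed. A set is \emph{somewhere dense} if its closure has non-empty interior.

We use the following standard facts. A dense linear subspace of an $F$-space $X$ is a Baire space if and only if it is non-meager in $X$. The sum of a closed linear subspace and a finite-dimensional one is closed. Every algebraic complement of a closed subspace of finite codimension is a topological complement. A finite product of Baire separable metrizable spaces is Baire \cite[8.44]{Ke}.

The next notion is adapted from the definition of universally $\I$-meager sets in \cite{BKR}.

\begin{definition}
A map $g:Z\to X$ into a topological space $X$ is \emph{ample} if
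\begin{itemize}
\item $Z$ is a non-empty Baire separable metrizable space and $g$ is continuous;
\item $g(V)$ is somewhere dense in $X$ for every non-empty open set $V\subset Z$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:ample}
\begin{enumerate}
\item The image of an ample map is non-meager.
\item An ample map followed by a continuous open map, or by the inclusion of a dense subspace, is ample.
\item Every non-meager subset $Y$ of a Polish space $X$ contains a set $Z$ for which the inclusion $Z\to X$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $g(Z)$ is covered by closed sets $F_k$, $k\in\w$, then some $g^{-1}(F_k)$ has non-empty interior, so $F_k$ is somewhere dense.

(2) Maps of both kinds are continuous and send somewhere dense sets to somewhere dense sets.

(3) Let $O$ be the union of all basic open sets that meet $Y$ in a meager set, and put $Z=Y\setminus O$. The set $Y\cap O$ is meager. Hence $Z$ is non-empty and every non-empty relatively open subset of $Z$ is non-meager in $X$. In particular, such a subset is somewhere dense in $X$ and non-meager in $Z$.
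\end{proof}

\begin{definition}
Let $H$ and $L$ be linear subspaces of a Polish vector space $X$, with $L$ finite-dimensional. We call $H$ \emph{$L$-ample} in $X$ if there are a space $Z$ and continuous maps $h:Z\to H$ and $t:Z\to L$ such that $h+t:Z\to X$ is ample.
\end{definition}

By Proposition~\ref{p:ample}(1), a $\{0\}$-ample subspace is non-meager. The results of the next section will allow us to lower the dimension of $L$ one step at a time.

\section{The closed Steinhaus property of wide sets}\label{s:St}

In this section $X$ is an infinite-dimensional $F$-space, $e\in X$ is a non-zero vector, and $q:X\to X/\IR e$ is the quotient map. A point $x$ lies \emph{over} $u$ if $q(x)=u$. For $J\subset\IR$ and $A\subset X$ we write $JA=\{\lambda a:\lambda\in J,\ a\in A\}$.

\begin{definition}
A closed set $A\subset X$ is
\begin{itemize}
\item \emph{$e$-wide} if $A+\IR e$ has non-empty interior in $X$ or, equivalently, $q(A)$ has non-empty interior in $X/\IR e$;
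\item \emph{nowhere flat} if no non-empty relatively open subset of $A$ is contained in a closed affine hyperplane.
\end{itemize}
\end{definition}

Both properties are preserved under multiplication by a non-zero scalar.

\begin{theorem}\label{t:St}
Let $A_1,\dots,A_{19}\subset X$ be closed, $e$-wide and nowhere flat, and let $J_1,\dots,J_{19}\subset\IR$ be non-empty open intervals. Then the set $J_1A_1+\dots+J_{19}A_{19}$ is somewhere dense in $X$.
\end{theorem}

The value $19$ is not important; what matters is that it does not depend on the sets. We shall find a segment parallel to $e$ in the closure of the sum of the first eighteen sets. For this we need two results on the Hausdorff dimension $\dimH$. For distinct $a,b\in\IR^2$ put $\pi_a(b)=(b-a)/|b-a|$.

\begin{theorem}[Orponen \cite{Orp}]\label{t:Orp}
Let $E,K\subset\IR^2$ be Borel sets of positive Hausdorff dimension, and assume that $E$ is not contained in a line. Then
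$$\sup_{a\in E}\dimH\pi_a(K\setminus\{a\})\ge\tfrac12\dimH K.$$
\end{theorem}

A sharper bound is proved in \cite{OSW}, but we do not need it. The second result follows from the inequality $\dimH(D_1\times D_2\times D_3)\ge\sum_i\dimH D_i$ and the projection theorem in $\IR^3$; see \cite[Chapters 8 and 9]{Mat}.

\begin{theorem}[Marstrand--Mattila]\label{t:MM}
Let $D_1,D_2,D_3\subset\IR$ be $\sigma$-compact sets with $\sum_i\dimH D_i>1$. Then for almost every $(t_1,t_2,t_3)\in\IR^3$ the set $t_1D_1+t_2D_2+t_3D_3$ has positive Lebesgue measure.
\end{theorem}

We first obtain two points on a line parallel to $e$.

\begin{lemma}\label{l:two}
Let $A,B\subset X$ be closed and $e$-wide, and let $A$ be nowhere flat. Then $A+B$ contains two distinct points over some interior point of $q(A+B)$.
\end{lemma}

\begin{proof}
Suppose not. Fix non-empty open sets $U\subset q(A)$ and $V\subset q(B)$. Over each point of the open set $U+V$ lies exactly one point of $A+B$. Consequently, over each $u\in U$ lies exactly one point $a(u)$ of $A$, over each $v\in V$ lies exactly one point $b(v)$ of $B$, and the sum $a(u)+b(v)$ depends only on $u+v$.

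Choose $u_0\in U$, $v_0\in V$ and a balanced open neighborhood $W$ of zero in $X/\IR e$ with $u_0+W+W\subset U$ and $v_0+W\subset V$. For $w\in W+W$ put $\ell(w)=a(u_0+w)-a(u_0)$. If $w,w'\in W$, then
\begin{align*}
a(u_0+w+w')+b(v_0)&=a(u_0+w)+b(v_0+w'),\\
a(u_0+w')+b(v_0)&=a(u_0)+b(v_0+w').
\end{align*}
Subtracting, we get $\ell(w+w')=\ell(w)+\ell(w')$. Since $W$ is balanced, this gives $\ell(w)=n\ell(w/n)$ for $w\in W$ and $n\in\IN$. Hence the formula $\tilde\ell(w)=n\ell(w/n)$, where $n\in\IN$ is any number with $w/n\in W$, defines an additive map $\tilde\ell:X/\IR e\to X$. It agrees with $\ell$ on $W$, and $q\circ\tilde\ell$ is the identity.

The range $G$ of $\tilde\ell$ is a $\IQ$-linear subspace of $X$ with $X=G\oplus\IR e$, and
$$G\cap q^{-1}(W)=\ell(W)=(A-a(u_0))\cap q^{-1}(W).$$
So the subgroup $G$ is locally closed, and therefore closed. A closed $\IQ$-linear subspace is $\IR$-linear, so $G$ is a closed hyperplane. The non-empty relatively open subset $A\cap q^{-1}(u_0+W)$ of $A$ lies in $a(u_0)+G$, which contradicts the nowhere flatness of $A$.
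\end{proof}

Next we pass from two points to a set of dimension greater than $\frac13$.

\begin{lemma}\label{l:dim}
Let $A,B\subset X$ be closed. Assume that $B$ is $e$-wide and that $A$ contains two distinct points over an interior point $u$ of $q(A)$. Then for every open interval $J\ni1$ there are $x\in X$ and a $\sigma$-compact set $D\subset\IR$ such that $\dimH D>\frac13$ and $x+De\subset JA+JB$.
\end{lemma}

\begin{proof}
Choose an interior point $v\ne u$ of $q(B)$, and points $x_0$ over $u$ and $x_1$ over $v$. We identify the affine plane
$$\Pi=\{(1-\sigma)x_0+\sigma x_1+\tau e:\sigma,\tau\in\IR\}$$
with $\IR^2$ by the coordinates $(\sigma,\tau)$. It contains every point of $X$ lying over the line through $u$ and $v$. For $0<\eta<\frac14$ consider the closed subsets
$$E=\{a\in A\cap\Pi:|\sigma(a)|\le\eta\},\qquad K=\{b\in B\cap\Pi:|\sigma(b)-1|\le\eta\}$$
of $\Pi$. For $a\in E$ and $b\in K$, the line through $a$ and $b$ meets the line $\{\sigma=\frac12\}$ at the point
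$$m(a,b)=(1-\theta)a+\theta b,\qquad\text{where }\ \theta=\frac{\frac12-\sigma(a)}{\sigma(b)-\sigma(a)}.$$
Fix $\eta$ so small that
\begin{itemize}
\item[(i)] $\sigma(E)=[-\eta,\eta]$ and $\sigma(K)=[1-\eta,1+\eta]$;
\item[(ii)] $2\theta\in J$ and $2(1-\theta)\in J$ for all $a\in E$ and $b\in K$.
\end{itemize}
Condition (i) can be met because $u$ and $v$ are interior points of $q(A)$ and $q(B)$. Condition (ii) can be met because $\theta\to\frac12$ uniformly as $\eta\to0$.

By (i), both $E$ and $K$ have Hausdorff dimension at least $1$. The set $E$ contains two distinct points with $\sigma=0$ and a point with $\sigma=\eta$, so it is not contained in a line. Theorem~\ref{t:Orp} yields $a\in E$ with $\dimH\pi_a(K)>\frac13$.

The set $\pi_a(K)$ is $\sigma$-compact and lies in the open right half of the unit circle. To each direction in this half-circle assign the $\tau$-coordinate of the point where the ray from $a$ in that direction meets $\{\sigma=\frac12\}$. This is a diffeomorphism onto $\IR$. Hence the set $D=\{2\tau(m(a,b)):b\in K\}$ is $\sigma$-compact and $\dimH D>\frac13$. Finally, by (ii),
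$$x_0+x_1+De=\{2m(a,b):b\in K\}\subset JA+JB.\qedhere$$
\end{proof}

The last step combines the projection theorem with the theorem of Steinhaus \cite{St}: the sum of two measurable subsets of $\IR$ of positive measure contains an interval. The same combination appears in the work of Edgar and Miller \cite{EM} on Borel subrings of $\IR$.

\begin{proof}[Proof of Theorem~\ref{t:St}]
Multiplying each $A_i$ by a non-zero element of $J_i$, and dividing $J_i$ by that element, we may assume that $1\in J_i$ for all $i$. Choose an open interval $J\ni1$ with $J\cdot J\subset J_i$ for all $i$. Let $F$ be the closure of $\sum_{i=1}^{19}J_iA_i$.

For $1\le j\le6$, Lemma~\ref{l:two} shows that the sets $\overline{A_{3j-2}+A_{3j-1}}$ and $A_{3j}$ satisfy the hypotheses of Lemma~\ref{l:dim}. So there are $x_j\in X$ and a $\sigma$-compact set $D_j\subset\IR$ with $\dimH D_j>\frac13$ and
$$x_j+D_je\subset J\,\overline{(A_{3j-2}+A_{3j-1})}+JA_{3j}.$$
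For every $t_j\in J$ it follows that
$$t_jx_j+t_jD_je\subset\overline{J_{3j-2}A_{3j-2}+J_{3j-1}A_{3j-1}+J_{3j}A_{3j}}.$$
By Theorem~\ref{t:MM} we can choose $t_1,\dots,t_6\in J$ so that both $\sigma$-compact sets $\sum_{j=1}^3t_jD_j$ and $\sum_{j=4}^6t_jD_j$ have positive measure. By Steinhaus' theorem their sum contains a compact non-degenerate interval $I$. With $x=\sum_{j=1}^6t_jx_j$ we obtain
$$x+Ie+A_{19}\subset F.$$
The set $A_{19}+Ie$ is closed, being the sum of a closed set and a compact set. Countably many of its translates cover $A_{19}+\IR e$, which has non-empty interior. By Baire's theorem $A_{19}+Ie$ has non-empty interior, and hence so does $F$.
\end{proof}

\begin{remark}
The scalars cannot be omitted from Theorem~\ref{t:St}. Let $X=\ell_2\times\IR$, $e=(0,1)$ and $C=\{\sum_{k\ge1}\varepsilon_k2^{-k!}:\varepsilon_k\in\{0,1\}\}$. The closed set $A=\ell_2\times C$ is $e$-wide and nowhere flat. Every finite sum of copies of $C\cup(-C)$ is a compact null set, so every finite sum of copies of $A\cup(-A)$ is nowhere dense.
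\end{remark}

\section{Baire subspaces of finite codimension}\label{s:crit}

The results of this section are theorems of ZFC.

\begin{theorem}\label{t:ample}
Let $H$ be a linear subspace of a Polish vector space $X$. If $H$ is $L$-ample for some finite-dimensional subspace $L\subset X$, then $H$ is a Baire space.
\end{theorem}

\begin{proof}
Let $h:Z\to H$ and $t:Z\to L$ witness that $H$ is $L$-ample. The closed subspace $\bar H+L$ is somewhere dense, so it equals $X$. Hence there is a continuous open linear projection $\rho:X\to\bar H$. By Proposition~\ref{p:ample}(2), the map $\rho\circ(h+t)=h+\rho\circ t$ is ample, so $H$ is $\rho(L)$-ample in $\bar H$. We may therefore assume that $H$ is dense in $X$. We may also assume that $X$ is infinite-dimensional, since otherwise $H=X$.

We prove that $H$ is non-meager by induction on $\dim L$. The case $L=\{0\}$ is Proposition~\ref{p:ample}(1). Otherwise write $L=L'\oplus\IR e$ with $e\neq0$, and $t=t'+se$ with continuous maps $t':Z\to L'$ and $s:Z\to\IR$. It suffices to show that $H$ is $L'$-ample.

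Put $y=h+t'$. For a non-empty open set $V\subset Z$ let $A_V$ be the closure of $y(V)$. We claim that $A_V$ is $e$-wide. Indeed, choose a non-empty open set $V'\subset V$ on which $|s|$ is bounded by some number $M$. The closed set $A_V+[-M,M]e$ contains the somewhere dense set $(h+t)(V')$, and so has non-empty interior.

\smallskip
\emph{Case 1: for some non-empty open $V\subset Z$, the set $y(V)$ lies in a closed affine hyperplane $P$.} Write $P=p+X_0$, where $X_0$ is a closed linear hyperplane. Since $A_V\subset P$ is $e$-wide, we have $e\notin X_0$. The projection of $X$ onto $P$ along $e$ is open, so for each non-empty open $V'\subset V$ the $e$-wide set $A_{V'}$ has non-empty interior in $P$.

As $H$ is dense, we can pick $h_0\in H\setminus X_0$. The map $(x,\lambda)\mapsto x+\lambda h_0$ is a homeomorphism of $P\times\IR$ onto $X$. Therefore the map
$$V\times\IR\to X,\qquad(z,\lambda)\mapsto y(z)+\lambda h_0=(h(z)+\lambda h_0)+t'(z),$$
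is ample, and $H$ is $L'$-ample.

\smallskip
\emph{Case 2: there is no such $V$.} Every non-empty relatively open subset of $A_V$ contains $y(V')$ for some non-empty open $V'\subset V$. Hence all the sets $A_V$ are nowhere flat. On the Baire space $Z^{19}\times\IR^{19}$ consider the continuous map
$$g(z,\lambda)=\sum_{i=1}^{19}\lambda_iy(z_i)=\sum_{i=1}^{19}\lambda_ih(z_i)+\sum_{i=1}^{19}\lambda_it'(z_i).$$
The last two sums are continuous maps into $H$ and $L'$, respectively. For non-empty open sets $V_i\subset Z$ and non-empty open intervals $J_i$, the closure of $g(\prod_iV_i\times\prod_iJ_i)$ contains $\sum_iJ_iA_{V_i}$. This set is somewhere dense by Theorem~\ref{t:St}. So $g$ is ample, and again $H$ is $L'$-ample.
\end{proof}

\begin{theorem}\label{t:crit}
Let $X$ be a Polish vector space and $f:X\to\IR^m$ a linear map. The following conditions are equivalent:
\begin{enumerate}
\item $\ker f$ is a Baire space;
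\item the restriction of $f$ to some non-meager subset of $X$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H=\ker f$.

$(1)\Rightarrow(2)$. Write $X=\bar H\oplus L$ with $L$ finite-dimensional. The dense subspace $H+L$ is homeomorphic to $H\times L$, so it is Baire and hence non-meager. On $H+L$ the map $f$ is the composition of the continuous projection onto $L$ with the continuous map $f|L$.

$(2)\Rightarrow(1)$. By Proposition~\ref{p:ample}(3) there is a set $Z\subset X$ such that $f|Z$ is continuous and the inclusion $Z\to X$ is ample. Let $r:f(X)\to X$ be a linear right inverse of $f$, and let $L$ be its range. The maps $t(z)=r(f(z))$ and $h(z)=z-t(z)$ are continuous on $Z$ and show that $H$ is $L$-ample. Now apply Theorem~\ref{t:ample}.
\end{proof}

\begin{remark}
Shelah \cite{Sh} proved it consistent that every function $\IR\to\IR$ has a continuous restriction to a non-meager set. Each non-zero Polish vector space contains a dense $G_\delta$-set homeomorphic to the irrationals \cite[8.38]{Ke}, so Shelah's statement transfers to real functions on such a space. Together with Theorem~\ref{t:crit}, this already gives a model in which all hyperplanes of Polish vector spaces are Baire. In the next section we obtain more in a simpler model, without using \cite{Sh}.
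\end{remark}

\section{Subspaces of small codimension in the Cohen model}\label{s:Cohen}

By the \emph{Cohen model} we mean the extension $\mathbf V[G]$ of a model $\mathbf V$ of ZFC+CH by the finite support product $\IP$ of $\w_2$ copies of the poset $\w^{<\w}$. Let $c=(c_\alpha)_{\alpha<\w_2}$ be the generic sequence of elements of $\w^\w$. We need the following standard facts; see \cite{Kun} and \cite{BJ}.
\begin{itemize}
\item $\IP$ is ccc, and $\cc=\aleph_2$ in $\mathbf V[G]$.
\item Every name for an element of $\IR^\w$ is forced to equal $\varphi(\dot c|S)$ for some countable set $S\subset\w_2$ and some Borel map $\varphi:(\w^\w)^S\to\IR^\w$ coded in $\mathbf V$.
\item If $S,T\in\mathbf V$ are disjoint countable subsets of $\w_2$, then $c|T$ avoids every meager Borel subset of $(\w^\w)^T$ coded in $\mathbf V[c|S]$.
\end{itemize}

The next lemma is a routine argument with isomorphic names. It plays the role that Friedman's theorem on rectangles plays in Burke's proof that, consistently, all meager subgroups of $2^\w$ are null; see \cite{Poor} for an account and an extension of that result.

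\begin{lemma}\label{l:Cohen}
In the Cohen model, let $X$ be a non-empty Polish space without isolated points, and let $\iota:X\to\w_1$ and $f:X\to\IR^\w$ be arbitrary functions. Then there is an ample map $y:Z\to X$ such that $\iota\circ y$ is constant and $f\circ y$ is continuous.
\end{lemma}

\begin{proof}
The space $X$ contains a dense copy of $\w^\w$ \cite[8.38]{Ke}. By Proposition~\ref{p:ample}(2) we may assume that $X=\w^\w$. Let $p\in\IP$ force that $\dot\iota$ and $\dot f$ are functions as in the statement. It suffices to find $r\le p$ forcing the conclusion.

Work in $\mathbf V$. For each $\alpha<\w_2$ choose a condition $p_\alpha\le p$, an ordinal $\xi_\alpha<\w_1$, a countable set $S_\alpha\subset\w_2$ and a Borel map $\varphi_\alpha$ such that $S_\alpha$ contains the support of $p_\alpha$ and the interval $[\alpha,\alpha+\w)$, and
$$p_\alpha\Vdash\ \dot\iota(\dot c_\alpha)=\xi_\alpha\ \text{ and }\ \dot f(\dot c_\alpha)=\varphi_\alpha(\dot c|S_\alpha).$$
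By CH there is a set $I\subset\w_2$ of size $\aleph_2$ such that $(S_\alpha)_{\alpha\in I}$ is a $\Delta$-system. Its root $R$ is countable and contains the support of $p$. We may assume that $\min I>\sup R$. The sets $T_\alpha=S_\alpha\setminus R$, $\alpha\in I$, are then infinite and pairwise disjoint, and $\alpha\in T_\alpha$.

Fix bijections $j_\alpha:\w\to T_\alpha$ with $j_\alpha(0)=\alpha$, and put $\Omega=(\w^\w)^\w$. By means of $j_\alpha$ we regard $\varphi_\alpha$ as a Borel map on $(\w^\w)^R\times\Omega$, and the condition $p_\alpha|T_\alpha$ as a non-empty basic open set $O_\alpha\subset\Omega$. By CH there are only $\aleph_1$ possibilities for the quadruple $(\xi_\alpha,p_\alpha|R,O_\alpha,\varphi_\alpha)$. Shrinking $I$, we may assume that it equals a fixed quadruple $(\xi,r,O,\varphi)$ for all $\alpha\in I$. Note that $r\le p$.

Now let $G$ be generic with $r\in G$, and work in $\mathbf V[G]$. For $\alpha\in I$ put $d_\alpha=(c_{j_\alpha(n)})_{n\in\w}\in\Omega$. We claim that $\{d_\alpha:\alpha\in I\}$ meets every non-empty basic open set $O'\subset\Omega$ in a non-meager set. Indeed, a given meager Borel set $M\subset\Omega$ is coded in $\mathbf V[c|S]$ for some countable $S\in\mathbf V$. Infinitely many of the sets $T_\alpha$ miss $S$. By genericity, $d_\alpha\in O'$ for one of these $\alpha$, and this $d_\alpha$ is not in $M$.

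The Borel map $\varphi(c|R,\cdot)$ has a continuous restriction to a dense $G_\delta$-set $\Omega_0\subset\Omega$. Put
$$Z=\{d_\alpha:\alpha\in I\}\cap O\cap\Omega_0.$$
By the claim, $Z$ is non-meager in every non-empty open subset of $O$. So $Z$ is a Baire space and is dense in $O$, and the inclusion $Z\to\Omega$ is ample. The projection of $\Omega$ onto the coordinate $0$ is continuous and open, so its restriction $y:Z\to\w^\w$ is ample.

If $d_\alpha\in Z$, then $p_\alpha\in G$ and $y(d_\alpha)=c_\alpha$. Therefore $\iota(y(d_\alpha))=\xi$ and $f(y(d_\alpha))=\varphi(c|R,d_\alpha)$. Thus $\iota\circ y$ is constant and $f\circ y$ is continuous.
\end{proof}

Non-separable spaces are handled by a standard closing-off argument, valid in ZFC.

\begin{lemma}\label{l:sep}
Let $H$ be a dense meager linear subspace of an $F$-space $X$. Then there is a closed separable linear subspace $X'\subset X$ such that $H\cap X'$ is dense and meager in $X'$.
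\end{lemma}

\begin{proof}
Fix a compatible metric on $X$ and closed nowhere dense sets $F_k$, $k\in\w$, covering $H$. Choose countable $\IQ$-linear subspaces $C_0\subset C_1\subset\cdots$ of $X$ with the following property: for all $x\in C_n$, $k\in\w$ and $j\in\IN$, the set $C_{n+1}$ contains a point of $H$ and a point of $X\setminus F_k$ at distance less than $1/j$ from $x$. The closure $X'$ of $\bigcup_nC_n$ is a separable linear subspace in which $H\cap X'$ and all the sets $X'\setminus F_k$ are dense. So each $F_k\cap X'$ is nowhere dense in $X'$.
\end{proof}

\begin{theorem}\label{t:main}
In the Cohen model, every linear subspace of codimension less than $\cc$ in an $F$-space is a Baire space. In particular, every dense hyperplane in a real or complex Banach space is non-meager.
\end{theorem}

\begin{proof}
Suppose that a subspace $H$ of codimension at most $\aleph_1$ in an $F$-space $X$ is not Baire. Replacing $X$ by $\bar H$, we may assume that $H$ is dense, and hence meager. The codimension of $H\cap X'$ in a subspace $X'\subset X$ does not exceed that of $H$ in $X$. So by Lemma~\ref{l:sep} we may also assume that $X$ is Polish. Clearly $X\ne\{0\}$, so $X$ has no isolated points.

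Fix a well-ordered Hamel basis $B$ of an algebraic complement of $H$; then $|B|\le\aleph_1$. Write each $x\in X$ as $x=h(x)+t(x)$ with $h(x)\in H$ and $t(x)\in\spn B$. Let $\iota(x)$ be the finite set of elements of $B$ that occur in the expansion of $t(x)$. Let $f(x)\in\IR^\w$ be the list of the corresponding coefficients, followed by zeros.

The function $\iota$ takes at most $\aleph_1$ values. By Lemma~\ref{l:Cohen} there is an ample map $y:Z\to X$ such that $f\circ y$ is continuous and $\iota\circ y$ is constant, with value $B_0$, say. Then $t\circ y$ is a continuous map into the finite-dimensional space $L=\spn B_0$, and $h\circ y=y-t\circ y$ is a continuous map into $H$. Hence $H$ is $L$-ample. By Theorem~\ref{t:ample} it is Baire, a contradiction.
\end{proof}

The bound on the codimension is optimal. In $\ell_2$, a dense subspace of countable dimension is meager and has codimension $\cc$.

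\section{The undecidability of the Klee--Wilansky problem}\label{s:indep}

The consistency of a negative answer to Problem~\ref{prob:KW} is due to Arias de Reyna \cite{AR}. For completeness we include a short proof, with no claim of novelty. The hypothesis $\cov(\N)=\cc$ says that $\IR$ is not a union of fewer than $\cc$ Lebesgue null sets. It follows from Martin's Axiom, and in particular from CH.

\begin{proposition}\label{p:AR}
If $\cov(\N)=\cc$, then every infinite-dimensional separable Banach space $X$ contains a dense meager hyperplane.
\end{proposition}

\begin{proof}
Let $H_0$ be the span of a dense sequence $(d_k)_{k\in\w}$. Let $\{e\}\cup\{x_\alpha:\alpha<\cc\}$ be a Hamel basis of an algebraic complement of $H_0$. List the non-empty members of a countable base of $X$ as $(O_k)_{k\in\w}$, each one infinitely often. Choose open balls $B_k\subset O_k$, with centers $p_k$ and radii at most $2^{-k}$, such that $B_k$ misses $\spn\{d_0,\dots,d_k\}$. The dense $G_\delta$-set $Y=\bigcap_n\bigcup_{k\ge n}B_k$ misses $H_0$.

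We choose reals $t_\alpha$, $\alpha<\cc$, by recursion, so that for each $\alpha\le\cc$ the subspace
$$H_\alpha=H_0+\spn\{x_\beta+t_\beta e:\beta<\alpha\}$$
misses $Y$. Then $H_\cc$ is the required hyperplane.

Suppose that $\alpha<\cc$ and $H_\alpha$ misses $Y$. Let $N$ be spanned by finitely many of the vectors $d_k$ and $x_\beta+t_\beta e$, $\beta<\alpha$. Choose continuous linear functionals $\varphi,\psi$ vanishing on $N$, with $\varphi(e)=\psi(x_\alpha)=1$ and $\varphi(x_\alpha)=\psi(e)=0$.

Assume that $N+\IR(x_\alpha+te)$ contains a point $v\in Y$. Then $v\notin N$, so $\psi(v)\ne0$ and $t=\varphi(v)/\psi(v)$. The function $\varphi/\psi$ is Lipschitz near $v$, and $v\in B_k$ for infinitely many $k$. Hence for infinitely many $k$ we have $\psi(p_k)\ne0$ and
$$|t-\varphi(p_k)/\psi(p_k)|\le k2^{-k}.$$
By the Borel--Cantelli lemma, such $t$ form a null set. There are fewer than $\cc$ subspaces $N$, so we can choose $t_\alpha$ outside all these null sets. Then $H_{\alpha+1}$ misses $Y$.
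\end{proof}

Theorem~\ref{t:main} and Proposition~\ref{p:AR} together settle Problem~\ref{prob:KW}.

\begin{corollary}
If ZFC is consistent, then each of the following statements is independent of ZFC:
\begin{enumerate}
\item the kernel of every discontinuous linear functional on a Banach space is non-meager;
\item every hyperplane in $\ell_2$ is a Baire space;
\item every linear subspace of countable codimension in an $F$-space is a Baire space.
\end{enumerate}
\end{corollary}

We finish with two questions that our method does not answer. The first concerns the gap between Proposition~\ref{p:AR} and the Cohen model, where the least size $\non(\M)$ of a non-meager set of reals is $\aleph_1<\cc$.

\begin{problem}
Does $\non(\M)=\cc$ imply that $\ell_2$ contains a dense meager hyperplane?
\end{problem}

Theorem~\ref{t:ample} applies to a hyperplane of any non-meager subspace of a Polish vector space, once a suitable parametrization is given. Lemma~\ref{l:Cohen}, however, provides one only for functions defined on a whole Polish space.

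\begin{problem}
Is it consistent that every hyperplane in every Baire normed space is a Baire space?
\end{problem}

\end{document}
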